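\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm,a4paper]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dD}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\udiv}{div}

\title[Longtime bounds for singular particle systems]
{A short proof of longtime bounds on the marginals of particle systems
with singular interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ Brownian particles on $\T^d$, $d\geq 2$, coupled through a kernel
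$K\in W^{\frac{-2}{d+2},d+2}$. B\'ejar-L\'opez, Blaustein, Jabin and Soler proved
that, under a condition on the attractive part of $K$, the marginals of this
system stay bounded in $L^2$, uniformly in time and in $N$, even far from chaos.
We give a short and elementary proof of their theorem, existence and uniqueness
included. A count of Fourier modes replaces the sharp Sobolev inequality in large
dimension, an explicit Lipschitz approximation replaces interpolation theory, and
the resulting hierarchy of inequalities is linear. The proof also gives more: a
bound $k^{\beta k}$ on the $k$-th marginal is propagated with the same exponent
for every $\beta>0$, and exponential growth in $k$ remains exponential at every
temperature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

This paper concerns the behavior over long times of the particle system
\begin{equation}\label{System}
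\dD X_i=\frac1N\sum_{j\neq i}K(X_i-X_j)\,\dD t+\sqrt{2\sigma}\,\dD W_i\,,
\qquad 1\leq i\leq N\,.
\end{equation}
The positions $X_i$ lie in $\T^d$, where $d\geq2$ and $\T$ is a circle of length
$|\T|$. The $W_i$ are independent Brownian motions, $\sigma>0$ is the
temperature, and the kernel $K$ may be a distribution. We work with the joint
density $f_N$ of the particles, and hence with the Liouville equation
\begin{equation}\label{Liouville}
\partial_tf_N+\udiv(b\,f_N)=\sigma\Delta f_N\quad\text{on }\T^{dN}\,,
\qquad b_i=\frac1N\sum_{j\neq i}K(x_i-x_j)\,,
\end{equation}
where $b=(b_1,\dots,b_N)$. The initial datum $f_N^0$ is an exchangeable
probability density, that is, a symmetric function of $x_1,\dots,x_N$. When $N$
is large, the natural objects are the marginals
\[
f_{k,N}(t,X^k)=\int_{\T^{d(N-k)}}f_N(t,X^N)\,\dD x_{k+1}\cdots\dD x_N\,,
\qquad X^k=(x_1,\dots,x_k)\,.
\]

Much of the literature is devoted to propagation of chaos, which is the
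convergence of $f_{k,N}$ to a tensor product as $N\to\infty$. For singular
kernels, two leading tools are the relative entropy method of Jabin and Wang
\cite{JW} and the modulated energy of Serfaty \cite{Serfaty}. Convergence uniform
in time is known under a structural or a smallness condition, see for example
\cite{GLM} for divergence-free kernels in $W^{-1,\infty}$ and \cite{CRT} for
confined systems with a small kernel in $L^p$, $p>d$.

Another line of work estimates the marginals directly through the BBGKY
hierarchy. Lacker \cite{Lacker} did so in relative entropy, Bresch, Jabin and
Soler \cite{BJS} in weighted Lebesgue spaces, and Hess-Childs and Rowan
\cite{HR} in $L^2$. S.~Wang \cite{Wang} reached kernels in $W^{-1,\infty}$ by
letting the dissipation of level $k+1$ enter the estimate of level $k$. For his
short time $L^2$ result, he splits $K$ into a bounded field and the divergence of
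a field which is small in $L^2$. By a different method, Kinzebulatov \cite{Kin}
recently obtained marginal heat kernel bounds, uniform in $N$, for the attractive
logarithmic gas.

Our starting point is the main theorem of B\'ejar-L\'opez, Blaustein, Jabin and
Soler \cite[Theorem 2.1]{BBJS}. It bounds the marginals in $L^2$, uniformly in
$t$ and $N$, for kernels in $W^{\frac{-2}{d+2},d+2}$, at any temperature and with
no assumption of chaos. The only proof that we know is the original one, which
has three substantial ingredients. The first is a Sobolev inequality on
$\T^{dk}$, derived from the optimal constant of Aubin and Talenti. The second is
the identification of a real interpolation space between $L^2$ and
$W^{1,\infty}$, which rests on a theorem of Curc\u{a} \cite{Curca}. The third is
the analysis of a nonlinear hierarchy whose exponents depend on $k$.

We show that none of the three is needed. We keep the frame of \cite{BBJS}: an
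$L^2$ estimate at each level, followed by a weighted sum in which the dissipation
of level $k+1$ absorbs the coupling term of level $k$. Within this frame we use
two linear inequalities with a common parameter $\lambda$. The first is a Nash
inequality on $\T^{dk}$, with a remainder $(8\lambda)^{dk}$ that counts low
Fourier modes. The second quantifies the splitting used in \cite{Wang,BBJS}: the
kernel lies at distance $\eta=o(\lambda^{-d/2})$, in $H^{-1}$, from a field
bounded by $\lambda$. The weights may decay like $\eta^{2k}$, while the remainders
grow like $\lambda^{dk}$, so the sum converges because $\lambda^d\eta^2$ is small.
The second inequality also gives uniqueness. We use no result of \cite{BBJS}.
Beyond basic analysis, we only need the Sobolev embedding on $\T^d$, the
Poincar\'e inequality on a cube, and the solvability of linear parabolic
equations with smooth coefficients.

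Section \ref{sec:2} contains the assumptions and the statements, and Section
\ref{sec:3} the uniform estimate. The two inequalities are proved in Appendices
\ref{App:Nash} and \ref{App:Lip}. Appendix \ref{App:WP} deals with existence and
uniqueness.

\section{Main results}\label{sec:2}

We make the same two assumptions on the kernel as \cite{BBJS}. The first is that
$K\in W^{\frac{-2}{d+2},d+2}(\T^d)$. By definition, this means that there is a
matrix field $\phi\in L^{d+2}(\T^d)$ with
\begin{equation}\label{K:1}
K=\udiv\phi\,,\qquad
\int_{\T^{2d}}\frac{|\phi(x)-\phi(z)|^{d+2}}{|x-z|^{2d}}\,\dD x\,\dD z<\infty\,,
\end{equation}
where $|x-z|$ is the distance on the torus. The second limits the attraction
between particles: for some $\kappa\geq0$ and some $q\geq d$ with $q>2$,
\begin{equation}\label{K:2}
K=K_-+K_+\,,\qquad \udiv K_-\geq-\kappa\ \text{ in }\mathcal D'(\T^d)\,,
\qquad K_+\in L^q(\T^d)\,.
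\end{equation}

We write $\langle\cdot,\cdot\rangle$ for the action of a distribution, and
$\|\cdot\|_p$ for the $L^p$ norm in all the space variables of a function. Since
$\phi\in L^2$, the drift $b$ belongs to $H^{-1}(\T^{dN})$, with
\[
\langle b_i,G\rangle=-\frac1N\sum_{j\neq i}\int_{\T^{dN}}
\phi(x_i-x_j)\nabla_{x_i}G\,\dD X^N\,,\qquad G\in H^1(\T^{dN})\,.
\]
As in \cite{BBJS}, a \emph{weak solution} of \eqref{Liouville} is a function
\[
f_N\in L^\infty_{loc}\big(\R_+,L^2(\T^{dN})\big)\cap
L^2_{loc}\big(\R_+,H^1(\T^{dN})\big)
\]
such that, for all $t\geq0$ and all smooth functions $\varphi$ on
$\R_+\times\T^{dN}$,
\begin{equation}\label{weak}
\int f_N(t)\varphi(t)=\int f_N^0\,\varphi(0)
+\int_0^t\Big(\int f_N\,(\partial_s\varphi+\sigma\Delta\varphi)
+\langle b,f_N\nabla\varphi\rangle\Big)\dD s\,.
\end{equation}

\begin{theorem}\label{th:1}
Let $K$ satisfy \eqref{K:1}--\eqref{K:2}, and let $\beta\geq0$ and $A,R>0$. Let
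$N\geq1$, and let $f_N^0$ be an exchangeable probability density such that
\begin{equation}\label{hyp:f0}
\|f^0_{k,N}\|_2\leq A\,(Rk^\beta)^k\,,\qquad 1\leq k\leq N\,.
\end{equation}
Then \eqref{Liouville} has exactly one weak solution with initial datum $f_N^0$,
and
\begin{equation}\label{bound}
\|f_{k,N}(t)\|_2\leq C\,\max\big(R_*,Rk^\beta\big)^k\,,
\qquad t\geq0\,,\quad 1\leq k\leq N\,.
\end{equation}
The constant $R_*$ depends only on $d$, $|\T|$, $K$, $\sigma$ and $\beta$. The
constant $C$ depends only on these quantities and on $A$ and $R$.
\end{theorem}

The theorem of \cite{BBJS} is the case $\alpha>\max(\beta,d/4)$ of the following
consequence.

\begin{corollary}\label{cr:1}
Let $K$ satisfy \eqref{K:1}--\eqref{K:2}. Let $(f_N^0)_{N\geq1}$ be exchangeable
probability densities such that $\|f^0_{k,N}\|_2\leq Ak^{\beta k}$ for all
$k\leq N$, where $A,\beta>0$. Then \eqref{Liouville} has a unique weak solution
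for each $N$, and for every $\alpha\geq\beta$,
\[
\sup_{t\geq0}\,\sup_{N\geq1}\,\sup_{k\leq N}
\frac{\|f_{k,N}(t)\|_2}{k^{\alpha k}}\leq C(d,|\T|,K,\sigma,\alpha,A)\,.
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:1} with $R=1$ and with $\alpha$ in place of $\beta$. The
maximum in \eqref{bound} equals $k^\alpha$ for all but finitely many $k$.
\end{proof}

Thus the threshold $d/4$ and the loss in the exponent both disappear. The case
$\beta=0$ of Theorem \ref{th:1} covers the chaotic data $f_N^0=(f^0)^{\otimes N}$
with $f^0\in L^2$, whose marginals therefore grow at most exponentially in $k$,
for every $\sigma>0$. An exponential bound also appears in
\cite[Theorem 2.2]{BBJS}, for divergence-free kernels in $H^{-1}$ and large
$\sigma$. That separate estimate already has a short proof, and we do not revisit
it.

From now on we take $|\T|=\sigma=1$, which costs no generality. Indeed, with
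$L=|\T|$, the density $L^{dN}f_N(L^2t/\sigma,LX^N)$ solves the normalized equation
with kernel $(L/\sigma)K(Lx)$. This change multiplies the $L^2$ norm of the
$k$-th marginal by $L^{dk/2}$, and so multiplies $R$ and $R_*$ by $L^{d/2}$.

\section{Uniform \texorpdfstring{$L^2$}{L2}-estimates}\label{sec:3}

We abbreviate $f_{k,N}$ to $f_k$ and set $f_{N+1}=0$. For a smooth kernel,
integrating \eqref{Liouville} in the last $N-k$ variables gives the BBGKY
hierarchy
\begin{equation}\label{BBGKY}
\partial_tf_k+\frac1N\sum_{\substack{i,j=1\\i\neq j}}^k
\udiv_{x_i}\big(K(x_i-x_j)f_k\big)
+\frac{N-k}{N}\sum_{i=1}^k\udiv_{x_i}J_i=\Delta f_k\,,
\end{equation}
in which level $k$ is coupled to level $k+1$ through the fluxes
\[
J_i(t,X^k)=\int_{\T^d}K(x_i-y)\,f_{k+1}(t,X^k,y)\,\dD y\,.
\]
We state one inequality for the diffusion and one for each of the two interaction
terms, and then combine them.

\subsection{Three inequalities}

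The interaction terms will produce a multiple of $k\|f_k\|_2^2$. The first lemma
allows the dissipation to absorb it, up to a remainder which is only exponential
in the dimension. It is proved in Appendix \ref{App:Nash}.

\begin{lemma}\label{lem:Nash}
For all $n\geq1$, all $\lambda\geq1$ and every probability density
$g\in H^1(\T^n)$,
\[
\|g\|_2^2\leq(8\lambda)^n+\frac{\|\nabla g\|_2^2}{4\pi^2n\lambda^2}\,.
\]
\end{lemma}

The second lemma controls the fluxes, and is the only place where the double
integral in \eqref{K:1} is used. It is proved in Appendix \ref{App:Lip}.

\begin{lemma}\label{lem:outer}
Under \eqref{K:1}, there is a function $\eta:(0,\infty)\to[0,\infty)$ such that
\begin{equation}\label{eta}
\lim_{\lambda\to\infty}\lambda^d\eta(\lambda)^2=0
\end{equation}
and, for all $\lambda>0$ and $g\in H^1(\T^d)$,
\begin{equation}\label{outer}
|\langle K,g\rangle|\leq\lambda\|g\|_1+\eta(\lambda)\|\nabla g\|_2\,.
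\end{equation}
\end{lemma}

The third lemma handles the interactions among the first $k$ particles. The
argument is standard, and is also that of \cite[Lemma 3.5]{BBJS}.

\begin{lemma}\label{lem:inner}
Under \eqref{K:2}, there is $M\geq0$ such that, for all $g\in C^\infty(\T^d)$,
\begin{equation}\label{inner}
\langle K,g\nabla g\rangle\leq\tfrac14\|\nabla g\|_2^2+M\|g\|_2^2\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $\langle K_-,g\nabla g\rangle=-\frac12\langle\udiv K_-,g^2\rangle
\leq\frac\kappa2\|g\|_2^2$. The conditions on $q$ ensure that $H^1(\T^d)$ embeds
in $L^{2q/(q-2)}(\T^d)$. Hence, for every $a>0$, H\"older's inequality gives
\[
\langle K_+,g\nabla g\rangle\leq\Big(a\|g\|_2
+C\,\big\|K_+\one_{\{|K_+|>a\}}\big\|_q\big(\|g\|_2+\|\nabla g\|_2\big)\Big)
\|\nabla g\|_2\,.
\]
Choose $a$ so that $C\|K_+\one_{\{|K_+|>a\}}\|_q\leq\frac18$, and apply Young's
inequality.
\end{proof}

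Inequalities \eqref{outer} and \eqref{inner} pass to the translates of $K$, and
then to averages of translates. Consequently, \emph{the convolution of $K$ with
any smooth probability density satisfies them with the same $\eta$ and $M$.}

\subsection{Proof of Theorem \ref{th:1}}\label{sec:proof}

We prove \eqref{bound} for a smooth kernel satisfying \eqref{outer} and
\eqref{inner}, with constants that depend on the kernel only through $\eta$ and
$M$. Appendix \ref{App:WP} completes the proof by removing the mollification and
establishing uniqueness. For a smooth kernel, the solution $f_N$ is continuous in
time with values in $L^2$, is smooth for $t>0$, and remains an exchangeable
probability density.

\medskip
\noindent\emph{Step 1: the estimate at level $k$.}
Let $E_k=\|f_k\|_2^2$ and $D_k=\|\nabla f_k\|_2^2$. Testing \eqref{BBGKY} against
$f_k$ gives $\frac12E_k'+D_k=\cA+\cB$, where
\[
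\cA=\frac1N\sum_{\substack{i,j=1\\i\neq j}}^k
\int K(x_i-x_j)\cdot f_k\nabla_{x_i}f_k\,,
\qquad
\cB=\frac{N-k}{N}\sum_{i=1}^k\int J_i\cdot\nabla_{x_i}f_k\,.
\]
In each term of $\cA$, we use \eqref{inner} in the variable $x_i$ and integrate
in the other variables. Each $i$ has fewer than $N$ partners $j$, so
\begin{equation}\label{est:A}
\cA\leq\tfrac14D_k+MkE_k\,.
\end{equation}
For $\cB$, we use \eqref{outer} in the variable $y$. Since $f_{k+1}$ is
nonnegative and its integral in $y$ is $f_k$, we get
\[
|J_i(X^k)|\leq\lambda f_k(X^k)
+\eta(\lambda)\,\|\nabla_yf_{k+1}(X^k,\cdot)\|_{L^2(\T^d)}\,.
\]
Exchangeability gives $\|\nabla_yf_{k+1}\|_2^2=D_{k+1}/(k+1)$, and therefore
\[
\cB\leq\tfrac14D_k+\sum_{i=1}^k\|J_i\|_2^2
\leq\tfrac14D_k+2k\lambda^2E_k+2\eta(\lambda)^2D_{k+1}\,.
\]
Whenever $\lambda^2\geq2M+1$, these bounds imply
\[
E_k'+E_k+D_k\leq5k\lambda^2E_k+4\eta(\lambda)^2D_{k+1}\,.
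\]
We bound $E_k$ on the right by Lemma \ref{lem:Nash}, with $n=dk$ and the same
$\lambda$. As $5/(4\pi^2d)\leq\frac12$, we obtain
\begin{equation}\label{level}
E_k'+E_k+\tfrac12D_k\leq5k\lambda^2(8\lambda)^{dk}+4\eta(\lambda)^2D_{k+1}\,.
\end{equation}

\medskip
\noindent\emph{Step 2: the weighted sum.}
Let $R_k=\max(R_*,Rk^\beta)$, and define $w_k$ and $\lambda_k$ by
\[
w_k=(2R_k^2)^{-k}\,,\qquad(8\lambda_k)^d=\tfrac12R_k^2\,,
\qquad\text{so that}\qquad w_k(8\lambda_k)^{dk}=4^{-k}\,.
\]
Since $R_{k+1}/R_k\leq(1+1/k)^\beta$ and $(1+1/k)^{k+1}\leq4$, we have
\[
\frac{w_k}{w_{k+1}}=2R_k^2\Big(\frac{R_{k+1}}{R_k}\Big)^{2(k+1)}
\leq4\cdot16^\beta\,(8\lambda_k)^d\,.
\]
All the $\lambda_k$ are large when $R_*$ is large. By \eqref{eta}, we can thus
fix $R_*$, in terms of $d$, $\beta$, $\eta$ and $M$ alone, so that
\[
\lambda_k^2\geq2M+1\qquad\text{and}\qquad
4\eta(\lambda_k)^2w_k\leq\tfrac12w_{k+1}\qquad\text{for all }k\geq1\,.
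\]

Now fix $m\in\{1,\dots,N\}$. We take $\lambda=\lambda_k$ in \eqref{level},
multiply by $w_k$, and sum over $m\leq k\leq N$. Each term $D_{k+1}$ on the right
is absorbed by the left-hand side of the next level, and $D_{N+1}=0$. Hence
$Z=\sum_{k=m}^Nw_kE_k$ satisfies
\[
Z'+Z\leq5\sum_{k\geq m}k\lambda_k^2\,4^{-k}\leq2^{-m}S\,,
\qquad S=5\sum_{k\geq1}k\lambda_k^2\,2^{-k}\,.
\]
The sum $S$ is finite because $\lambda_k$ grows at most polynomially. By
\eqref{hyp:f0}, we also have $Z(0)\leq A^2\sum_{k\geq m}2^{-k}=2^{1-m}A^2$. It
follows that, for all $t\geq0$,
\[
w_mE_m(t)\leq Z(t)\leq2^{-m}\max(2A^2,S)\,.
\]
This says that $E_m(t)\leq\max(2A^2,S)\,R_m^{2m}$, which is \eqref{bound}.\qed

\appendix

\section{Nash inequality on \texorpdfstring{$\T^n$}{the torus}:
Proof of Lemma \ref{lem:Nash}}\label{App:Nash}

We separate low and high frequencies, as in Nash's paper \cite{Nash}, and count
lattice points with a Gaussian weight, a classical device (see \cite{MO}).

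The Fourier coefficients of a probability density satisfy $|\hat g(\xi)|\leq1$.
Parseval's identity then gives
\[
\|g\|_2^2\leq\#\big\{\xi\in\Z^n:|\xi|^2\leq n\lambda^2\big\}
+\frac{1}{n\lambda^2}\sum_{\xi\in\Z^n}|\xi|^2|\hat g(\xi)|^2\,.
\]
The last sum equals $\|\nabla g\|_2^2/(4\pi^2)$. For $\lambda\geq1$, the
cardinality is at most
\[
\sum_{\xi\in\Z^n}e^{n-|\xi|^2/\lambda^2}
=\Big(e\sum_{j\in\Z}e^{-j^2/\lambda^2}\Big)^n
\leq\big(e(1+\sqrt\pi\,\lambda)\big)^n\leq(8\lambda)^n\,,
\]
and the lemma follows.\qed

\section{Lipschitz approximation in \texorpdfstring{$L^2$}{L2}:
Proof of Lemma \ref{lem:outer}}\label{App:Lip}

The lemma could be deduced from the interpolation theorem of \cite{Curca} used in
\cite{BBJS}. We prove it directly, by combining a pointwise inequality in the
spirit of Haj{\l}asz \cite{Hajlasz} with McShane's formula \cite{McShane}.

Let $u$ be an entry of $\phi$, represented by a Borel function which is finite
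everywhere. Choose $c_d>0$ so that balls of radius $r/2$ in $\T^d$ have volume at
least $c_dr^d$ whenever $r\leq\operatorname{diam}\T^d$. For $\ell>0$, let
$\Omega_\ell=\{(x,z):|u(x)-u(z)|>\ell|x-z|\}$ and
\[
h(x)=\bigg(\frac1{c_d}\int_{\T^d}\one_{\Omega_\ell}(x,z)\,
\frac{|u(x)-u(z)|^2}{|x-z|^d}\,\dD z\bigg)^{1/2}\,.
\]
By the definition of $\Omega_\ell$,
\begin{equation}\label{h}
\ell^d\,\|h\|_2^2\leq\frac1{c_d}\int_{\Omega_\ell}
\frac{|u(x)-u(z)|^{d+2}}{|x-z|^{2d}}\,\dD x\,\dD z\,.
\end{equation}
The right-hand side is finite by \eqref{K:1}. It tends to $0$ as $\ell\to\infty$,
because $\Omega_\ell$ decreases to the empty set.

Given $x\neq y$, let $r=|x-y|$, and let $B$ be the ball of radius $r/2$ centered
at a midpoint of $x$ and $y$. Every $z\in B$ satisfies $|x-z|\leq r$, so the
Cauchy--Schwarz inequality gives
\begin{align*}
\frac1{|B|}\int_B|u(x)-u(z)|\,\dD z
&\leq\ell r+\bigg(\frac1{c_dr^d}\int_B
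\one_{\Omega_\ell}(x,z)\,|u(x)-u(z)|^2\,\dD z\bigg)^{1/2}\\
&\leq\ell r+h(x)\,.
\end{align*}
The same holds with $y$ in place of $x$. Adding the two bounds, we find
\begin{equation}\label{pointwise}
|u(x)-u(y)|\leq2\ell|x-y|+h(x)+h(y)\,.
\end{equation}
Now define
\[
v(x)=\inf_{y\in\T^d}\big\{u(y)+h(y)+2\ell|x-y|\big\}\,.
\]
The choice $y=x$ shows that $v\leq u+h$, and \eqref{pointwise} shows that
$v\geq u-h$. In particular $v$ is finite at some point. As an infimum of
$2\ell$-Lipschitz functions, it is then $2\ell$-Lipschitz.

Apply this construction to every entry of $\phi$, with $\ell=\lambda/(2d^2)$. It
produces a Lipschitz matrix field $\psi$ with $|\udiv\psi|\leq\lambda$. Since
$|u-v|\leq h$, the quantity $\eta(\lambda)=\|\phi-\psi\|_2$ satisfies \eqref{eta}
by \eqref{h}. Finally,
\[
\langle K,g\rangle=\int_{\T^d}g\,\udiv\psi-\int_{\T^d}(\phi-\psi)\nabla g\,,
\]
which implies \eqref{outer}.\qed

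\section{Well-posedness of the Liouville equation}\label{App:WP}

Here $N$ is fixed, $n=dN$, and the constants $C$ may depend on $N$. Let $\rho$ be
a smooth even probability density supported in $[-\frac12,\frac12]^d$. For
$0<\eps<1$, set
\[
\rho_\eps=\eps^{-d}\rho(\cdot/\eps)\,,\qquad
\varrho_\eps=\rho_\eps^{\otimes N}\,,\qquad b_\eps=\varrho_\eps\star b\,.
\]
Then $b_\eps$ is the drift associated with the smooth kernel
$\rho_\eps\star\rho_\eps\star K$, which satisfies \eqref{outer} and \eqref{inner}
with $\eta$ and $M$ independent of $\eps$. The proof of \eqref{est:A} used
neither positivity nor symmetry, so
\begin{equation}\label{est:b}
\int b_\eps\cdot g\nabla g\leq\tfrac14\|\nabla g\|_2^2+MN\|g\|_2^2\,,
\qquad g\in C^\infty(\T^n)\,.
\end{equation}

\subsection{Existence of a solution satisfying (\ref{bound})}

Let $f^\eps$ solve \eqref{Liouville} with drift $b_\eps$ and initial datum
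$f_N^0$. By Section \ref{sec:proof}, its marginals satisfy \eqref{bound}
uniformly in $\eps$. By \eqref{est:b} and Gr\"onwall's lemma, $f^\eps$ is bounded
in $L^\infty_{loc}(\R_+,L^2)\cap L^2_{loc}(\R_+,H^1)$. Along a sequence
$\eps\to0$, it therefore has a weak-$*$ limit $f_N$ in this space.

Since $b_\eps\to b$ strongly in $H^{-1}$, the right-hand side of \eqref{weak},
written for $f^\eps$ and $b_\eps$, converges for all $t$ and $\varphi$ to the
same expression for $f_N$ and $b$. Hence $f^\eps(t)$ converges weakly in $L^2$
for every $t$. These limits define a representative of $f_N$ that satisfies
\eqref{weak}. The marginals also converge weakly in $L^2$, and \eqref{bound}
follows from the lower semicontinuity of the norm.

\subsection{Uniqueness}

We do not follow \cite[Appendix C]{BBJS}. Instead we mollify the equation and
estimate a commutator, after DiPerna and Lions \cite{DL}; see \cite{BCC} for this
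method in the presence of diffusion. The commutator has the form used in
\cite{CET}, and \eqref{outer} is enough to control it.

Let $u$ be the difference of two weak solutions with the same initial datum, and
let $u_\eps=\varrho_\eps\star u$. The choice $\varphi=\varrho_\eps(X-\cdot)$ in
\eqref{weak} shows that $u_\eps$, which is smooth in $X$, is absolutely
continuous in time and solves
\begin{equation}\label{eq:ueps}
\partial_tu_\eps+\udiv(b_\eps u_\eps+r_\eps)=\Delta u_\eps\,,\qquad u_\eps(0)=0\,,
\end{equation}
where, omitting the time variable,
\[
r_\eps(X)=\langle b,G_X\rangle\,,\qquad
G_X(Y)=\varrho_\eps(X-Y)\big(u(Y)-u_\eps(X)\big)\,.
\]

We claim that $r_\eps\to0$ in $L^2_{loc}(\R_+,L^2)$. The function $G_X$ is
supported in the cube $Q_X$ of side $\eps$ centered at $X$, and $u_\eps(X)$ is an
average of $u$ over $Q_X$ with a weight bounded by $C\eps^{-n}$. The Poincar\'e
inequality thus gives
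$\|u-u_\eps(X)\|_{L^2(Q_X)}\leq C\eps\|\nabla u\|_{L^2(Q_X)}$, and hence
\[
\eps^{-1}\|G_X\|_2+\|\nabla G_X\|_2\leq C\eps^{-n}\|\nabla u\|_{L^2(Q_X)}\,.
\]
For each term $K(y_i-y_j)$ of $b$, we apply \eqref{outer} in the variable $y_i$,
integrate in the other variables, and use the Cauchy--Schwarz inequality on the
support of $G_X$. This yields
\begin{align*}
|r_\eps(X)|&\leq C\Big(\lambda\,\eps^{n/2}\|G_X\|_2
+\eta(\lambda)\,\eps^{(n-d)/2}\|\nabla G_X\|_2\Big)\\
&\leq C\big(\lambda\eps+\eta(\lambda)\eps^{-d/2}\big)\,
\eps^{-n/2}\|\nabla u\|_{L^2(Q_X)}\,.
\end{align*}
We square, integrate in $X$, and take $\lambda=\delta/\eps$ with $\delta>0$, to get
\[
\|r_\eps\|_2\leq C\big(\delta+\delta^{-d/2}\lambda^{d/2}\eta(\lambda)\big)
\|\nabla u\|_2\,.
\]
In view of \eqref{eta}, the claim follows by letting first $\eps\to0$ and then
$\delta\to0$.

Finally, we test \eqref{eq:ueps} against $u_\eps$. By \eqref{est:b} and Young's
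inequality,
\[
\frac12\frac{\dD}{\dD t}\|u_\eps\|_2^2\leq MN\|u_\eps\|_2^2+\|r_\eps\|_2^2\,.
\]
Gr\"onwall's lemma and the claim show that $u_\eps(t)\to0$ in $L^2$ for every
$t$. Therefore $u=0$, and the proof of Theorem \ref{th:1} is complete.\qed

\end{document}
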